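\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bbC}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\br}{\bar r}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Elliptic flags and normal reduction number two]{Elliptic flags and normal two-dimensional singularities with normal reduction number two}
\author{Claude}
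\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the excellent two-dimensional normal local domains $A$ in which each integrally closed $\m$-primary ideal is a $p_g$-ideal or an elliptic ideal. They are the rings for which some resolution carries a complete flag of cycles with trivial dualizing sheaves. This solves a problem of Okuma, and extends a theorem of Okuma, Rossi, Watanabe and Yoshida from geometric genus one to any geometric genus. In these rings, which include all elliptic singularities, intersection numbers with the flag give the length of $\overline{I^n}/I^n$ for all $I$ and $n$, and hence decide whether $I$ is normal. For an arbitrary non-rational singularity we prove that the normal reduction number is at most twice the fundamental genus, and that this is sharp in every genus.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Throughout, $(A,\m)$ is an excellent normal local domain of dimension two which contains an algebraically closed field $k=A/\m$, of any characteristic. The letter $I$ stands for an integrally closed $\m$-primary ideal and $Q$ for a minimal reduction of $I$. The \textit{normal Hilbert coefficients} are defined by
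\[
\ell_A(A/\overline{I^{n+1}})=\bar e_0(I)\binom{n+2}{2}-\bar e_1(I)\binom{n+1}{1}+\bar e_2(I)\qquad (n\gg0),
\]
and the \textit{normal reduction numbers} by
\[
\br(I)=\min\{r\ge1 \mid \overline{I^{n+1}}=Q\overline{I^n}\ \text{for all } n\ge r\},\qquad \br(A)=\max_I\br(I).
\]
One calls $I$ a \textit{$p_g$-ideal} if $\br(I)=1$, an \textit{elliptic ideal} if $\br(I)=2$, and a \textit{strongly elliptic ideal} if $\bar e_2(I)=1$. Strongly elliptic ideals are elliptic \cite[Theorem 3.9]{ORWY}.

Let $X\to\Spec A$ be a resolution with exceptional set $E=\bigcup E_i$. By a \textit{cycle} we mean an effective divisor $B$ supported on $E$. We regard it as a projective curve over $k$ with dualizing sheaf $\omega_B=\omega_X(B)|_B$, and put $\chi(B)=\chi(\cO_B)=-B(B+K_X)/2$ and $p_a(B)=1-\chi(B)$. The geometric, arithmetic and fundamental genera of $A$ are $p_g(A)=h^1(\cO_X)$, $p_a(A)=\max_{B>0}p_a(B)$ and $p_f(A)=p_a(Z_f)$, where $Z_f$ is the fundamental cycle. The ring $A$ is \textit{elliptic} if $p_f(A)=1$, or equivalently $p_a(A)=1$. For a suitable $X$ one has $I\cO_X=\cO_X(-Z)$ with $Z$ a cycle, and we then write $I=I_Z$. The word \textit{generated} means generated by global sections.

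By the work of Lipman and Cutkosky, $\br(A)=1$ exactly when $A$ is rational (see \cite{Ok}). Okuma \cite{Ok} proved that elliptic singularities have $\br(A)=2$, and asked for a characterization of all the rings with $\br(A)=2$. The main result of Okuma, Rossi, Watanabe and Yoshida \cite[Theorem 3.14]{ORWY} says that a non-rational $A$ has $p_g(A)=1$ if and only if all its ideals $I$ are $p_g$-ideals or strongly elliptic. They asked whether $\br(A)=2$ forces $A$ to be elliptic. Nagy, N\'emethi and Okuma \cite{NNO} found a sufficient condition for $\br(A)=2$ which shows that it does not, and a hypersurface counterexample is given in \cite{OWY25}. To our knowledge no necessary and sufficient condition was known. We give one in Section 3.

\medskip
\noindent\textbf{Theorem.} (See Theorem \ref{main}.) \textit{The following are equivalent.}
\begin{enumerate}
\item \textit{Each $I$ is a $p_g$-ideal or an elliptic ideal.}
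\item \textit{$\bar e_2(I)=\bar e_1(I)-\bar e_0(I)+\ell_A(A/I)$ for each $I$.}
\item \textit{On every resolution, $\chi(B)=0$ whenever $\omega_B$ is generated.}
\item \textit{On every resolution, $h^1(\cO_{B+E_i})\le h^1(\cO_B)+1$ for all $B$ and $E_i$.}
\item \textit{Some resolution carries cycles $0=C_0<C_1<\dots<C_{p_g(A)}$ with $\omega_{C_j}\cong\cO_{C_j}$ and $h^1(\cO_{C_j})=j$.}
\end{enumerate}

\medskip
We call a chain as in (5) an \textit{elliptic flag}. If ``generated'' is replaced by ``nef'' in (3), one gets exactly the rational and the elliptic singularities. No criterion in terms of the resolution graph alone is possible, by Example \ref{graph}.

When $p_g(A)=1$ the flag consists of the minimally elliptic cycle $D$. In that case \cite[Theorem 3.23]{ORWY} shows that an elliptic ideal $I_Z$ is normal if and only if $-ZD\ge3$. As observed there, this test does not cover the elliptic ideals with $ZD=0$, which appear in elliptic singularities of higher geometric genus. In Section 4 we treat all ideals in all rings with $\br(A)\le2$.

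\medskip
\noindent\textbf{Theorem.} (See Theorem \ref{normal}.) \textit{Let $I=I_Z$ on a resolution with an elliptic flag, and put $d_j=-Z(C_j-C_{j-1})$. Then $I^3=QI^2$, and}
\[
\bar e_2(I)=\#\{j\mid d_j>0\},\qquad \ell_A(\overline{I^n}/I^n)=(n-1)\,\#\{j\mid d_j=2\}\quad(n\ge1).
\]
\textit{In particular, $I$ is normal if and only if no $d_j$ equals $2$.}

\medskip
For these rings this also answers the question, raised in \cite[\S2]{OWY23}, whether elliptic ideals have reduction number at most two.

Section 2 concerns arbitrary $A$. Theorem \ref{formula} expresses $\br(A)$ in terms of invertible sheaves on cycles, and is the starting point for the results above. It is known that $\br(A)\le p_a(A)+1$, by \cite{NNO} and \cite{OWY25}. But $p_a(A)$ is unbounded when $p_f(A)\ge2$ is fixed. The inequality $\br(A)\le p_f(A)+1$ is proved in \cite{OWY25} for almost cone singularities, and an example of Tomari reported there shows that it fails in general. We find the optimal bound in terms of $p_f(A)$.

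\medskip
\noindent\textbf{Theorem.} (See Theorem \ref{bound} and Example \ref{sharp}.) \textit{If $A$ is not rational, then $\br(A)\le2p_f(A)$. For each $g\ge1$, equality holds for a double point with $p_f(A)=g$.}

\medskip
We do not determine the largest value of $\br(A)$ on a given resolution graph, which is also asked for in \cite{NNO}.

The description of $H^1$ by poles of $2$-forms goes back to Laufer and is used systematically in \cite{NNO}. Our polar cycles are close to the cohomological cycles of \cite[4.8]{Re}, and to the automatic adjunction of \cite{CFHR}, which was applied to $\br(A)$ in \cite{OWY25}. Elliptic flags are modelled on Yau's elliptic sequence \cite{Y}.

\section{Preliminaries and the normal reduction number}

Completion affects neither the ideals under consideration nor the cycles on resolutions, so in the proofs we assume that $A$ is complete. For $I=I_Z$ put $q(nI)=h^1(\cO_X(-nZ))$. We use the following known facts.

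\begin{prop}[{\cite[Propositions 2.3, 2.5, 2.6]{ORWY}}]\label{q}
\leavevmode
\begin{enumerate}
\item The sequence $q(nI)$ is non-increasing. For $n\ge0$, one has $\br(I)\le n+1$ if and only if $q(nI)=q((n+1)I)$. In that case $q(mI)=q(nI)$ for all $m\ge n$, and this value is written $q(\infty I)$.
\item $\bar e_1(I)-\bar e_0(I)+\ell_A(A/I)=p_g(A)-q(I)$ and $\bar e_2(I)=p_g(A)-q(\infty I)$.
\end{enumerate}
\end{prop}

If $B\le B'$, then $\omega_B=\omega_X(B)/\omega_X$ is a subsheaf of $\omega_{B'}$. For an invertible sheaf $L$ on $X$ put
\[
V(L)=\bigcup_B H^0(\omega_B\otimes L^{-1}).
\]
By duality on $B$ and the theorem on formal functions, $V(L)$ is the $k$-dual of $H^1(X,L)$. The \textit{polar cycle} $P(\sigma)$ of $\sigma\in V(L)$ is the smallest cycle $B$ with $\sigma\in H^0(\omega_B\otimes L^{-1})$. It is determined at the generic points of $E$. For $B=P(\sigma)$, the section $\sigma$ has nonzero restriction to each $E_i\le B$. Hence
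\begin{equation}\label{nef}
(K_X+B)E_i\ge LE_i\qquad\text{for all } E_i\le B=P(\sigma).
\end{equation}

\begin{lem}\label{polar}
Let $I=I_Z$, $L=\cO_X(-Z)$ and $n\ge0$. Then $\br(I)\ge n+2$ if and only if $L\cdot P(\sigma)>0$ for some $\sigma\in V(L^n)$.
\end{lem}

\begin{proof}
Take $a\in I$ with $\di_X(a)=Z+\Gamma$, where $\Gamma$ has no exceptional component. Multiplication by $a$ gives maps $V(L^{m+1})\to V(L^m)$. They preserve polar cycles, so they are injective.

Suppose that $L\cdot P(\sigma)=0$ for all $\sigma\in V(L^n)$. Then $P(\sigma)$ is disjoint from $\Gamma$, so $\sigma$ is divisible by $a$. Thus $q(nI)=q((n+1)I)$ and $\br(I)\le n+1$.

Conversely, if $\br(I)\le n+1$, the maps above are bijective for $m\ge n$. So for $\sigma\in V(L^n)$, the cycle $B=P(\sigma)$ is the polar cycle of an element of $V(L^m)$ for every $m\ge n$. By \eqref{nef} we have $mLB\le(K_X+B)B$ for all these $m$. As $L$ is nef, $LB=0$.
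\end{proof}

The next result says that every generated invertible sheaf on a cycle comes from an ideal, as far as $\br(A)$ is concerned. The blowing-ups used are of the same kind as in \cite[Proposition 4.6]{ORWY}.

\begin{thm}\label{formula}
For $n\ge0$ the following are equivalent.
\begin{enumerate}
\item $\br(A)\ge n+2$.
\item There are a cycle $B$ on some resolution, a generated invertible sheaf $M$ on $B$ of positive degree, and a section $\sigma$ of $\omega_B\otimes M^{-n}$ whose restriction to each $E_i\le B$ is nonzero.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$: In Lemma \ref{polar} take $B=P(\sigma)$ and $M=L|_B$.

$(2)\Longrightarrow(1)$: Choose a cycle $H$ with $\cO_X(-H)$ so ample that $\cO_X(-H-B)$ is generated, $H^1(\cO_X(-H-B))=0$, and $\cO_B(-H)\otimes M^{-1}$ is very ample. Let $\Delta\subset B$ be the zero scheme of a general section of the last sheaf, and let $\cJ\subset\cO_X$ be its ideal. By Bertini's theorem, each $x\in\Delta$ is a nonsingular point of $E$, and $\cJ_x=(u^m,v)$. Here $u,v$ are regular parameters at $x$, and $u^m$ defines $B$. The exact sequence
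\begin{equation}\label{J}
0\to\cO_X(-H-B)\to\cJ(-H)\to M\to0
\end{equation}
shows that $\cJ(-H)$ is generated.

Over each $x\in\Delta$ blow up $m$ times, following the proper transform of $v=0$. We obtain $\pi\colon X'\to X$, with exceptional curves $F_1,\dots,F_m$ over $x$. Along $F_i$, the function $u$ has order $1$, while $v$ and the relative canonical divisor $K_\pi$ have order $i$. Hence $\cJ\cO_{X'}=\cO_{X'}(-K_\pi)$, and $B'=\pi^*B-K_\pi$ is effective. Put $Z=\pi^*H+K_\pi$. Then $L=\cO_{X'}(-Z)$ is generated, so $Z$ represents an ideal $I$.

The surjection $\pi^*(\cJ(-H))\to L$ sends $\pi^*\cO_X(-H-B)$ onto $L(-B')$. So \eqref{J} gives $L|_{B'}\cong(\pi^*M)|_{B'}$. We also have $\omega_{X'}(B')=\pi^*(\omega_X(B))$. Therefore $\sigma$ pulls back to an element of $V(L^n)$ with a pole along the proper transform of each $E_i\le B$. On one of these curves $L$ has positive degree, and Lemma \ref{polar} gives $\br(I)\ge n+2$.
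\end{proof}

A \textit{computation sequence} starts from any $E_i$ and passes from $C$ to $C+E_j$ when $CE_j>0$. Every such sequence can be continued until it ends at $Z_f$. Since $p_a(C+E_j)=p_a(C)+p_a(E_j)+CE_j-1$, all its members satisfy $p_a(C)\le p_f(A)$.

In \cite[Theorem 4.7]{OWY25}, an inequality like \eqref{C} below is obtained for a member of a computation sequence enlarged by a cycle orthogonal to $Z$. Combining \eqref{nef} with the argument of R\"ohr \cite{Rh}, we show that no enlargement is needed.

\begin{thm}\label{bound}
If $I=I_Z$ and $\br(I)\ge2$, there is a member $C$ of a computation sequence with $ZC<0$ and
\begin{equation}\label{C}
\br(I)\le2+\frac{2p_a(C)-2}{-ZC}.
\end{equation}
In particular, $\br(A)\le2p_f(A)$ if $A$ is not rational.
\end{thm}

\begin{proof}
Put $n=\br(I)-2$ and $L=\cO_X(-Z)$. By Lemma \ref{polar} there is $\sigma\in V(L^n)$ such that $B=P(\sigma)$ has a component $E_i$ with $LE_i>0$. Start a computation sequence from $E_i$ and continue it as long as possible among the cycles $\le B$. Its last member $C$ satisfies $LC>0$ and $C(B-C)\le0$. By \eqref{nef},
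\[
nLC\le(K_X+B)C\le(K_X+C)C=2p_a(C)-2 .
\]
This is \eqref{C}, and it gives $n\le2p_f(A)-2$.
\end{proof}

The bound is attained in every genus. The case $g=1$ of the following family is a well-known double point of Laufer (see \cite[\S4]{Ok}).

\begin{ex}\label{sharp}
Let $g\ge1$ and $A=\bbC[[x,y,z]]/(z^2-x(x^{6g}-y^{4g}))$. We claim that $p_f(A)=g$ and $\br(A)=\br(\m)=2g$.

Let $F$ be the curve $t^2=s(s^{2g}-1)$ of genus $g$. Let $o$ and $\infty$ be the zero and the pole of $s$, and put $D=[\infty]-\frac23[o]$. The graded ring $\bigoplus_{n\ge0}H^0(\cO_F(\lfloor nD\rfloor))T^n$ contains
\[
x=sT^2,\qquad y=sT^3,\qquad z=ts^{2g}T^{6g+1},
\]
and these satisfy the given equation. The subring they generate is normal, has the same fraction field, and contains the system of parameters $x,y$. So it is the whole ring. By \cite{Pi}, the exceptional set of the minimal resolution is a chain $F,E_1,E_2$ with $F^2=-1$, in which $E_1,E_2$ are rational $(-2)$-curves. Hence $Z_f=F+E_1+E_2$ and $p_f(A)=g$.

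For the minimal reduction $Q=(x,y)$ of $\m$ we have $z^2\in Q^{4g+1}$. Thus $z\in\overline{\m^{2g}}\setminus Q$, and $\br(\m)\ge2g$. Theorem \ref{bound} gives equality.
\end{ex}

\section{Elliptic flags}

Put $V=V(\cO_X)$ and $V_B=H^0(\omega_B)\subset V$, so that $\dim V=p_g(A)$ and $\dim V_B=h^1(\cO_B)$. Since $H^1(\omega_X)=0$ by \cite[Theorem 2.3]{Li}, we have
\[
V_B=H^0(\omega_X(B))/H^0(\omega_X),\qquad V=H^0(X\setminus E,\omega_X)/H^0(\omega_X).
\]
So $V$ does not depend on $X$. Neither does the order of the pole of $\xi\in V$ along a given exceptional prime divisor.

\begin{defn}
Let $p=p_g(A)$. An \textit{elliptic flag} on $X$ is a chain of cycles $0=C_0<C_1<\dots<C_p$ with $\omega_{C_j}\cong\cO_{C_j}$ and $h^1(\cO_{C_j})=j$ for all $j$. We put $D_j=C_j-C_{j-1}$.
\end{defn}

The cycles $C_j$ need not be connected. We first check that flags survive blowing-up.

\begin{lem}\label{pull}
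Let $\pi\colon X'\to X$ be the blowing-up of a point $x\in E$, with exceptional curve $F$. For a cycle $C$ with $\omega_C\cong\cO_C$, put $C'=\pi^*C-F$ if $x\in C$, and $C'=\pi^*C$ otherwise. Then $\omega_{C'}\cong\cO_{C'}$ and $V_{C'}=V_C$, and $C\mapsto C'$ preserves strict inequalities. In particular, an elliptic flag induces one on every higher resolution.
\end{lem}

\begin{proof}
If $x\in C$, then $\omega_{X'}(C')=\pi^*(\omega_X(C))$ and $C'\le\pi^*C$, which gives the first two assertions. If $x\notin C$, they hold because $\pi$ is an isomorphism near $C$. The assertion on inequalities follows from the definition of $C'$.
\end{proof}

\begin{lem}\label{free}
For each cycle $B$ on $X$ there are a resolution $X'\to X$ and a cycle $B'$ on $X'$ such that $V_{B'}=V_B$ and $\omega_{B'}$ is generated.
\end{lem}

\begin{proof}
Put $N=H^0(\omega_X(B))$. Consider the resolutions $\pi\colon X'\to X$ on which the rational forms in $N$ generate an invertible sheaf. Write this sheaf as $\omega_{X'}(B'-Y)$, where $B'$ and $Y$ are cycles without common components. Choose $X'$ so that the integer $B'Y\ge0$ is minimal. Since $\pi_*B'\le B$, we have $H^0(\omega_{X'}(B'))=N$. Thus $V_{B'}=V_B$, and the base locus of $\omega_{B'}$ is the finite set $B'\cap Y$. Suppose that it contains a point $x$, and let $\mu$ and $\tau$ be the multiplicities of $B'$ and $Y$ at $x$.

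Assume $\mu=1$, so that $x$ is a nonsingular point of $B'$, lying on a component $E_i$. By Riemann--Roch, such a point is a base point of $\omega_{B'}$ if and only if some $f\in H^0(\cO_{B'}(x))$ has a pole at $x$. This function $f$ has degree one on $E_i$ and is constant on the other reduced components. For a general $x'\in E_i$, the function $1/(f-f(x'))$ then shows that $x'$ is a base point too. This contradicts finiteness.

Hence $\mu\ge2$. Blow up $x$. The new curve has coefficient $\mu-\tau-1$ in the new divisor $B'-Y$. So $B'Y$ changes by
\begin{alignat*}{2}
-\mu\tau+(\mu-\tau-1)\tau&=-\tau(\tau+1)&\qquad&\text{if }\mu>\tau,\\
-\mu\tau+(\tau+1-\mu)\mu&=-\mu(\mu-1)&&\text{if }\mu\le\tau.
\end{alignat*}
Both numbers are negative, which contradicts minimality.
\end{proof}

An elliptic flag determines all polar cycles, in the following way.

\begin{lem}\label{tree}
Let $C_0<\dots<C_p$ be an elliptic flag.
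\begin{enumerate}
\item There is a connected component $G_j$ of the scheme $C_j$ with $\supp D_j=\supp G_j$. The maximal ideal $\n_j$ of $H^0(\cO_{G_j})$ generates the ideal of $D_j$ in $\cO_{G_j}$.
\item Write $i\preceq j$ if $i\le j$ and $G_i$ meets $G_j$. This is a partial order, $G_j=\sum_{i\preceq j}D_i$, and $D_i\le D_j$ whenever $i\preceq j$.
\item Let $\xi_j$ be a generator of $\omega_{G_j}$. Then $\xi_1,\dots,\xi_p$ is a basis of $V$. The $\xi_i$ with $i\preceq j$ span $V_{G_j}$, and those with $i\prec j$ span $\n_j\xi_j$.
\item Let $\xi=\sum c_j\xi_j$. Then $P(\xi)$ is the disjoint sum of the $G_j$ with $j$ maximal for $\preceq$ in $\{j\mid c_j\ne0\}$, and $\xi$ generates $\omega_{P(\xi)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The module $V_{C_j}$ is free of rank one over $H^0(\cO_{C_j})$, and $V_{C_{j-1}}$ is a submodule of colength one. So $V_{C_{j-1}}=\n V_{C_j}$ for a maximal ideal $\n$, which corresponds to a connected component $G_j$. Passing to the subsheaves of $\omega_{C_j}$ generated by the two sides, we get
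\[
\cO_X(-D_j)\,\omega_{C_j}=\omega_{C_{j-1}}=\n\,\omega_{C_j}.
\]
Hence $\n\cO_{C_j}$ is the ideal of $D_j$. It is nilpotent on $G_j$, and is the unit ideal on the other components.

(2) For $i\le j$, the connected cycle $G_i\le C_j$ is either $\le G_j$ or disjoint from $G_j$. So $\preceq$ is a partial order, and (1) gives the formula for $G_j$. If $i\preceq j$, restriction maps $\n_j$ into $\n_i$. By (1) this gives $\cO_X(-D_j)\subset\cO_X(-D_i)$.

(3) We have $\xi_j\in V_{C_j}\setminus V_{C_{j-1}}$, so $\xi_1,\dots,\xi_j$ is a basis of $V_{C_j}=V_{G_j}\oplus V_{C_j-G_j}$. Each of these vectors lies in one of the two summands, and $V_{G_j}\cap V_{C_{j-1}}=\n_j\xi_j$. The assertions follow.

(4) The $G_j$ in question are pairwise disjoint, since their indices are incomparable. By (3), $\xi$ is a sum of elements of $c_j\xi_j+\n_j\xi_j$, one for each such $j$. Each of these elements generates $\omega_{G_j}$.
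\end{proof}

By (4), the $G_j$ are exactly the nonzero connected polar cycles of elements of $V$. By (2), the cycles $D_1,\dots,D_p$ on $X$ are then independent of the flag, up to order.

\begin{thm}\label{main}
Let $(A,\m)$ be an excellent two-dimensional normal local domain containing an algebraically closed field $k=A/\m$. The following are equivalent.
\begin{enumerate}
\item Each integrally closed $\m$-primary ideal is a $p_g$-ideal or an elliptic ideal, that is, $\br(A)\le2$.
\item $\bar e_2(I)=\bar e_1(I)-\bar e_0(I)+\ell_A(A/I)$ for each such ideal $I$.
\item On every resolution, $\chi(B)=0$ for each cycle $B$ with $\omega_B$ generated.
\item On every resolution, $h^1(\cO_{B+E_i})\le h^1(\cO_B)+1$ for all $B\ge0$ and $E_i$.
\item Some resolution carries an elliptic flag.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longleftrightarrow(2)$: This is known for each single ideal \cite[Theorems 3.1, 3.2]{ORWY}. By Proposition \ref{q}, both conditions say that $q(I)=q(\infty I)$.

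\smallskip
$(1)\Longrightarrow(3)$: If $\omega_B$ is generated and $\chi(B)\ne0$, then $\deg\omega_B=-2\chi(B)>0$. Theorem \ref{formula}, with $M=\omega_B$, $n=1$ and $\sigma=1$, gives $\br(A)\ge3$.

\smallskip
$(3)\Longrightarrow(5)$: Under (3), a generated $\omega_B$ has degree zero on every component, so it is trivial. We may assume $p=p_g(A)>0$. Applying Lemma \ref{free} to a cycle $B$ with $V_B=V$, we obtain $C_p$.

Suppose that $C_j<\dots<C_p$ have been found, with $j\ge2$. Let $G$ be a connected component of $C_j$, let $\n\subset H^0(\cO_{C_j})$ be the corresponding maximal ideal, and put $B=C_j-G_{\mathrm{red}}$. Then $\n V_{C_j}\subset V_B\subsetneq V_{C_j}$, so $\dim V_B=j-1$. Lemma \ref{free} gives a cycle $C_{j-1}$ on a higher resolution with $V_{C_{j-1}}=V_B$ and trivial dualizing sheaf. Transfer $C_j,\dots,C_p$ to this resolution by Lemma \ref{pull}. The cycle $C_{j-1}$ is the polar cycle of a generator of $\omega_{C_{j-1}}$, and this generator lies in $V_{C_j}$. Hence $C_{j-1}<C_j$, and the construction continues down to $C_1$.

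\smallskip
$(5)\Longrightarrow(4)$: Let $B$ and $E_i$ be given on some resolution. By Lemma \ref{pull} a higher resolution carries an elliptic flag. Let $F$ be the proper transform of $E_i$ there. Denote by $V^{\le m}\subset V$ the subspace of elements with a pole of order at most $m$ along $F$. By Lemma \ref{tree}(4), it is spanned by the $\xi_j$ for which $F$ has multiplicity at most $m$ in $G_j$.

The indices $j$ with $F\le G_j$ form a chain for $\preceq$. Along this chain the multiplicity of $F$ in $G_j$ increases strictly, by Lemma \ref{tree}(1),(2). So $\dim V^{\le m+1}/V^{\le m}\le1$ for all $m\ge0$. If $m$ is the multiplicity of $E_i$ in $B$, then $V_{B+E_i}/V_B$ embeds in this quotient.

\smallskip
$(4)\Longrightarrow(1)$: Suppose that $\br(I_Z)\ge3$, and put $L=\cO_X(-Z)$. By Lemma \ref{polar} there is $\sigma\in V(L)$ such that $B=P(\sigma)$ has a component $E_i$ with $LE_i>0$. As $L$ is generated, some $a,b\in I_Z$ restrict to linearly independent sections of $L|_{E_i}$. Since $\sigma|_{E_i}\ne0$, the elements $a\sigma,b\sigma\in V_B$ are linearly independent modulo $V_{B-E_i}$. This contradicts (4).
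\end{proof}

The construction in $(3)\Longrightarrow(5)$ decides whether $\br(A)\le 2$ in at most $p_g(A)$ steps. Either it produces a flag, or it stops at a cycle which violates (3).

\begin{rem}\label{ell}
(1) One has $p_a(A)\le1$ if and only if $\chi(B)=0$ for each cycle $B$ with $\omega_B$ nef. The forward implication follows from $\deg\omega_B=-2\chi(B)$. Conversely, if $B$ is minimal with $\chi(B)<0$, then $\omega_B$ is nef, because for $E_i\le B$
\[
(K_X+B)E_i=\chi(B-E_i)-\chi(B)-\chi(E_i)\ge0 .
\]
So the gap between elliptic singularities and rings with $\br(A)=2$ is the gap between nef and generated dualizing sheaves.

(2) An elliptic singularity has a flag on \textit{every} resolution. Indeed, for a general $\xi\in V_B$, the cycle $B'=P(\xi)$ has $V_{B'}=V_B$. By \eqref{nef} and (1), $\omega_{B'}$ has degree zero on each component, so $\xi$ generates it. Thus no blowing-up is needed in the construction. The cycle $C_1$ is the minimally elliptic cycle, since $\chi(C_1)=0$ and $h^1(\cO_B)=0$ for $B<C_1$.
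\end{rem}

The number $\br(A)$ is known not to be a topological invariant \cite{OWY25}. The next example shows that even the condition $\br(A)=2$ is not topological.

\begin{ex}\label{graph}
Let $k=\bbC$, and let $E=F_1\cup F_2$ consist of two elliptic curves meeting transversally at one point, with $F_1^2=-1$ and $F_2^2=-2$. By plumbing and Grauert's contraction theorem, such a singularity exists with any prescribed normal bundles of these degrees. So the following sheaves of degree zero can be chosen freely:
\[
N_1=\cO_{F_1}(-F_1-F_2),\qquad N_2=\cO_{F_2}(-2F_1-F_2).
\]

If $N_1$ is trivial, then $h^1(\cO_{2F_1+F_2})=h^1(\cO_E)+h^1(N_1)=3$, while $h^1(\cO_{2F_1})=1$. Condition (4) fails, so $\br(A)\ge3$.

Suppose instead that $N_1$ and $N_2$ are not torsion. The cycle $B=4F_1+3F_2$ is numerically equivalent to $-K_X$. By \eqref{nef} and negative definiteness, $H^1(\cO_X(-B))=0$, so $p_g(A)=h^1(\cO_B)$. Pass from $E$ to $B$ by adding $F_1,F_2,F_1,F_2,F_1$ in turn. The successive kernels are $N_1$, $N_2$, $N_1^2$, a sheaf of degree one on $F_2$, and $N_1^3$. None of them has $H^1$, so $p_g(A)=h^1(\cO_E)=2$. After blowing up $F_1\cap F_2$, the proper transforms give an elliptic flag $0<F_1'<F_1'+F_2'$. Hence $\br(A)=2$, although $p_f(A)=2$.
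\end{ex}

\section{Normality of elliptic ideals}

In this section $\br(A)\le2$. By Theorem \ref{main} and Lemma \ref{pull}, any $I$ is represented by a cycle $Z$ on a resolution $X$ with an elliptic flag. We keep the notation of Lemma \ref{tree} and put
\[
d_j=-ZD_j,\qquad J=\{j\mid d_j>0\},\qquad \nu(I)=\#\{j\mid d_j=2\}.
\]
By the projection formula, the $d_j$ do not change under further blowing-up. So, up to order, they depend only on $I$. Since $-Z$ is nef, Lemma \ref{tree}(2) gives
\begin{equation}\label{mono}
0\le d_i\le d_j\qquad\text{for } i\preceq j.
\end{equation}

\begin{thm}\label{normal}
Assume that $\br(A)\le2$. For every integrally closed $\m$-primary ideal $I$ and every minimal reduction $Q$ of $I$, the following hold.
\begin{enumerate}
\item No $d_j$ equals $1$, and $\bar e_2(I)=\ell_A(\overline{I^2}/QI)=\#J$.
\item $I^3=QI^2$.
\item $\ell_A(\overline{I^n}/I^n)=(n-1)\,\nu(I)$ for all $n\ge1$.
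\end{enumerate}
In particular, $I$ is normal if and only if no $d_j$ equals $2$, and $I^2=QI$ if and only if $d_j\le2$ for all $j$.
\end{thm}

\begin{proof}
We restrict everything to the curve defined by a general element of $Q$. Put $L=\cO_X(-Z)$ and write $Q=(a,b)$. Then $a,b$ generate $L$, and we may choose them so that each generates $L$ at all generic points of $E$. Write $\di_X(a)=Z+\Gamma$. The scheme $\Gamma$ is finite over $A$, say $\Gamma=\Spec R$, and $b$ trivializes $L|_\Gamma$. So we have exact sequences
\begin{equation}\label{Gamma}
0\to L^{n-1}\xrightarrow{\ a\ }L^n\to\cO_\Gamma\to0 .
\end{equation}
Let $W\subset R$ be the image of $I=H^0(L)$. Then $1\in W$, and the image of $I^n$ is the span $W^n$ of the products of $n$ elements of $W$. Since $q(I)=q(2I)$, the surjection $H^1(L)\to H^1(L^2)$ is bijective. Hence $\overline{I^2}/aI\cong R$, and
\begin{equation}\label{RW}
\overline{I^2}/QI\cong R/W,\qquad \overline{I^2}/I^2\cong R/W^2 .
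\end{equation}

For $n=1$, the sequence \eqref{Gamma} identifies $R/W$ with the kernel of the surjection $H^1(\cO_X)\to H^1(L)$. Thus $\dim R/W=\bar e_2(I)$ by Proposition \ref{q}. Dualizing the connecting map, we obtain $\rho\colon V\to\Hom_k(R,k)$. Its image $\Lambda$ is the space of all linear forms vanishing on $W$.

For a cycle $B$, let $R_B=R/\fa_B$ be the coordinate ring of $\Gamma\cap B$, and let $W_B$ be the image of $W$ in $R_B$. We have $\dim R_B=-ZB$. Apply duality on $B$ to $0\to\cO_B\to L|_B\to\cO_{\Gamma\cap B}\to0$. It shows that on $V_B$ the map $\rho$ is the composite
\[
H^0(\omega_B)\longrightarrow H^0(\omega_B|_{\Gamma\cap B})\cong\Hom_k(R_B,k),
\]
where the first map is restriction and the isomorphism is $R_B$-linear. In particular, $\rho$ is $H^0(\cO_B)$-linear on $V_B$. Moreover, if $\xi$ generates $\omega_B$, then $\rho(\xi)$ generates the faithful $R_B$-module $\Hom_k(R_B,k)$. By Lemma \ref{tree}(4),
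\begin{equation}\label{ann}
\Ann_R\rho(\xi)=\fa_{P(\xi)}\qquad\text{for every }\xi\in V.
\end{equation}
Put $\lambda_j=\rho(\xi_j)$. The curve $\Gamma$ meets $G_j$ exactly when $j\in J$. So \eqref{ann} shows that $\lambda_j=0$ for $j\notin J$, and that the $\lambda_j$ with $j\in J$ form a basis of $\Lambda$. Hence $\dim R/W=\#J$.

\begin{clm}\label{c1}
$d_j\ge2$ for all $j\in J$.
\end{clm}

By \eqref{mono} we may assume that $j$ is minimal in $J$. Then $\dim R_{G_j}=d_j$, and $\lambda_j$ is a nonzero linear form on $R_{G_j}$ which vanishes at $1$. This proves the claim, and with it (1).

\begin{clm}\label{c2}
$\dim R_B\le2\dim W_B$ for every cycle $B$.
\end{clm}

The linear forms on $R_B$ which vanish on $W_B$ make up the space $\Lambda_B=\{\lambda\in\Lambda\mid\fa_B\lambda=0\}$. Let $\Sigma\subset J$ be the set of indices $j$ such that $\lambda_j$ occurs in some element of $\Lambda_B$. A general element $\sum_{j\in\Sigma}c_j\lambda_j$ of $\Lambda_B$ has all $c_j\ne0$. The polar cycle $P$ of $\sum c_j\xi_j$ satisfies $P\ge\sum_{j\in\Sigma}D_j$ by Lemma \ref{tree}, and $\fa_B\subset\fa_P$ by \eqref{ann}. Therefore
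\[
\dim R_B\ge\dim R_P\ge\sum_{j\in\Sigma}d_j\ge2\,\#\Sigma\ge2\dim\Lambda_B=2(\dim R_B-\dim W_B).
\]

\begin{clm}\label{c3}
If $d_j=2$, then $\lambda_j$ vanishes on $W^n$ for all $n\ge1$.
\end{clm}

Put $G=G_j$ and $g=\#\{i\in J\mid i\preceq j\}$. By \eqref{mono} and Claim \ref{c1} we have $\dim R_G=2g$, while $\dim\rho(V_G)=g$ by Lemma \ref{tree}(3). So the common kernel $U\subset R_G$ of the forms in $\rho(V_G)$ has dimension $g$, and it contains $W_G$.

Let $S\subset R_G$ be the image of the ring $H^0(\cO_G)$. Then $S\lambda_j=\rho(V_G)$, so $\dim S=g$ by \eqref{ann}. For $s\in S$ and $\lambda\in\rho(V_G)$ we have $s\lambda\in\Lambda$, and hence $\lambda(s)=(s\lambda)(1)=0$. Thus $S\subset U$, and so $U=S$ is a subring. The image of $W^n$ therefore lies in $U$, on which $\lambda_j$ vanishes.

\begin{clm}\label{c4}
If $\lambda=\sum_{j\in J}c_j\lambda_j$ vanishes on $W^2$, then $d_j=2$ whenever $c_j\ne0$.
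\end{clm}

By \eqref{mono} and Claim \ref{c1}, it suffices to show $d_j\le2$ when $j$ is maximal among the indices with $c_j\ne0$. Put $\xi=\sum_{i\in J}c_i\xi_i$. By Lemma \ref{tree}(4) we can write $\xi=\eta+\zeta$, where $\eta$ generates $\omega_{G_j}$ and $P(\zeta)$ is disjoint from $G_j$.

Let $w\in W$. The form $w\lambda$ vanishes on $W$, so $w\lambda=\rho(\xi')$ for some $\xi'\in V$. By \eqref{ann} we have $\Gamma\cap P(\xi')\subset\Gamma\cap P(\xi)$ as schemes. If some $\xi_i$ with $i\succ j$ occurred in $\xi'$, then $P(\xi')\ge G_j+D_i$. At a point of $\Gamma\cap G_j$, the length of $\Gamma\cap P(\xi')$ would then exceed that of $\Gamma\cap P(\xi)$, which is impossible. Hence $\xi'=u\eta+\zeta'$, where $u\in H^0(\cO_{G_j})$ and $P(\zeta')$ is disjoint from $G_j$.

In the equality $(w-u)\rho(\eta)=\rho(\zeta')-w\rho(\zeta)$, the two sides have disjoint supports, so both vanish. By \eqref{ann}, $w=u$ in $R_{G_j}$. Now $u\in k+\n_j$, and $\n_j$ vanishes on $D_j$ by Lemma \ref{tree}(1). So the image of $w$ in $R_{D_j}$ lies in $k$. As $w$ was arbitrary, $\dim W_{D_j}=1$, and Claim \ref{c2} gives $d_j=\dim R_{D_j}\le2$.

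\medskip
We can now finish the proof. For $n\ge2$ we have $W\subset W^2\subset W^n$. By Claims \ref{c3} and \ref{c4}, the forms vanishing on $W^n$ are spanned by the $\lambda_j$ with $d_j=2$. Hence $W^3=W^2$, and $\ell_A(\overline{I^2}/I^2)=\nu(I)$ by \eqref{RW}.

Let $f\in I^3\subset Q\overline{I^2}$, and write $f=au+bv$ with $u,v\in\overline{I^2}$. The image of $v$ in $R$ equals that of $f$, which lies in $W^3=W^2$. So $v\in I^2$ by \eqref{RW}. Exchanging the roles of $a$ and $b$, we get $u\in I^2$. This proves (2).

For $n\ge2$ we now have $\overline{I^n}=Q^{n-2}\overline{I^2}$ and $I^n=Q^{n-2}I^2$. So the map
\[
(\overline{I^2}/I^2)^{\oplus(n-1)}\to\overline{I^n}/I^n,\qquad (u_i)\mapsto\sum_{i=0}^{n-2}a^ib^{n-2-i}u_i
\]
is surjective. An element of its kernel has representatives $u_i$ for which the sum is zero. Since $a,b$ is a regular sequence, the $u_i$ lie in $Q$. The theorem of Huneke and Itoh \cite{Hun,It} says that $Q\cap\overline{I^2}=QI$, so $u_i\in I^2$. Thus the map is bijective, which proves (3).

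Finally, $\ell_A(I^2/QI)=\#J-\nu(I)=\#\{j\mid d_j\ge3\}$, and the last assertion follows.
\end{proof}

For $p_g(A)=1$, Remark \ref{ell}(2) shows that Theorem \ref{normal} reduces to the criterion of \cite[Theorem 3.23]{ORWY}. We close with the rings used in \cite[Example 3.25]{ORWY} to show the limits of that criterion.

\begin{ex}
Let $p\ge2$ and $A=\bbC[[x,y,z]]/(x^2+y^3+z^{6p})$, so that $p_g(A)=p$. On the minimal resolution, $E$ is a chain $E_0,\dots,E_{p-1}$. Here $E_0$ is an elliptic $(-1)$-curve and the others are rational $(-2)$-curves. A generator $\xi$ of the canonical module of $A$ has divisor $-\sum(p-i)E_i$. The divisor of $z$ is $E$ plus a curve meeting only $E_{p-1}$.

The form $z^{p-j}\xi$ therefore trivializes the dualizing sheaf of $C_j=\sum_{i<j}(j-i)E_i$. These cycles form an elliptic flag, with $D_j=E_0+\dots+E_{j-1}$. So an ideal $I_Z$ represented on the minimal resolution is normal if and only if none of the numbers $-Z(E_0+\dots+E_{j-1})$ equals $2$.

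For $1\le t\le p$, the ideal $I=(x,y,z^{2t})$ is represented by $Z=2\sum\min(t,p-i)E_i$. We have $ZE_{p-t}=-2$, and $ZE_i=0$ for the other $i$. Hence $\bar e_2(I)=\nu(I)=t$, $I^2=QI$, and $\ell_A(\overline{I^n}/I^n)=(n-1)t$ for all $n\ge1$.
\end{ex}

\end{document}
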